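# The ternary divisor function to arbitrary and to factorable moduli, and primes under an exceptional character

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditionally that the ternary divisor function, with any periodic twist of small period, has exponent of distribution 8/15 for every modulus. The exponent is larger for moduli with suitable factors, and reaches 7/13 for moduli composed of small prime powers. As an application, we raise the exponent in Wright's theorem on primes and exceptional characters from 30/59 to 8/15, and reduce its error term from $L(1,\chi)\log^7x$ to $L(1,\chi)\log x$.

## 1. Introduction

### 1.1 Previous results

Let $\chi$ be a real primitive character whose conductor $D>1$ is at most a small power of $x$. The formula

$$\psi(x;q,a)=\frac{\psi(x)}{\varphi(q)}\Big(1-\mathbf 1_{D\mid q}\,\chi(a)+O(E)\Big),\qquad (a,q)=1,\tag{1}$$

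has been proved for all $q\le x^{\theta-\varepsilon}$ in the following cases.

| Source | $\theta$ | $E$ |
|---|---|---|
| Friedlander–Iwaniec [FI2] | 233/462 | $L(1,\chi)(\log x)^{C}$, with $C$ very large |
| Wright [W1] | 30/59 | $L(1,\chi)\log^7x$ |
| Sachpazis [Sa] | 58/115 | $v^{16}/\kappa+\exp(-c\sqrt{v\log\kappa})$ |
| Wright [W3] | 30/59 | the same |

In the last two rows $x=D^v$, and $\beta=1-1/(\kappa\log D)$ is a zero of $L(s,\chi)$ with $\kappa$ large. Wright also obtains 16/31 on average over $q$, and 2/3 for almost all classes [W2].

These exponents come from unconditional estimates for $\chi*1*1$ in progressions, where the record is 30/59 [W1, W3]. For the untwisted function $d_3=1*1*1$, the known exponents of distribution are:

- 58/115 [FI1], and then $21/41=0.5121\ldots$ (Heath-Brown [HB]), for all moduli;
- 12/23 for prime moduli [FKM2], and 9/17 for smooth squarefree moduli [Xi];
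- $8/15=0.5333\ldots$ (Sharma [Sh]) for squarefree moduli and for odd prime powers $p^k$ with $k\ge28$.

Sharma remarks that his method would cover all moduli given a stronger prime-power character sum estimate, which he does not prove. Wright [W3] notes that it was not known how to insert $\chi$ into [HB], [FKM2] or [Sh].

### 1.2 New results

Write $r\,\|\,q$ if $r\mid q$ and $(r,q/r)=1$. Given $x$ and $0<\varepsilon<1$, call $q$ **admissible** if there are $r\,\|\,q$ and $s\,\|\,q$, possibly equal, with

$$r^7\le q,\qquad r\le s^3,\qquad r^3s^8\le q,\qquad q^{15}\le r\,x^{8-\varepsilon}.\tag{2}$$

Every $q\le x^{8/15-\varepsilon}$ is admissible, with $r=s=1$. Every admissible $q$ is at most $x^{7/13}$.

A **region** is a set of triples $\mathbf n\in\mathbb N^3$ with $n_1n_2n_3\le x$, obtained by restricting each of the seven products $\prod_{j\in J}n_j$, $\emptyset\ne J\subseteq\{1,2,3\}$, to an interval.

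**Theorem 1.** *There is $\delta=\delta(\varepsilon)>0$ with the following property. Let $q$ be admissible, $(a,q)=1$, and let $\mathcal R$ be a region. Let $f:\mathbb Z^3\to\mathbb C$ satisfy $|f|\le1$ and have period $D\le x^\delta$ in each variable. Put $q_0=(q,D)$. Then*

$$\sum_{\substack{\mathbf n\in\mathcal R\\ n_1n_2n_3\equiv a\ (q)}}f(\mathbf n)=\frac{\varphi(q_0)}{\varphi(q)}\sum_{\substack{\mathbf n\in\mathcal R,\ (n_1n_2n_3,q)=1\\ n_1n_2n_3\equiv a\ (q_0)}}f(\mathbf n)+O_\varepsilon\Big(\frac{x^{1-\delta}}q\Big).$$

**Corollary 2.** *Let $0<\varepsilon\le1/1000$, and let $x$ be large in terms of $\varepsilon$. The formula*

$$\sum_{\substack{n\le x\\ n\equiv a\ (q)}}d_3(n)=\frac1{\varphi(q)}\sum_{\substack{n\le x\\(n,q)=1}}d_3(n)+O_\varepsilon\Big(\frac{x^{1-\delta}}q\Big)$$

*holds for all $(a,q)=1$ and for the following moduli, all of which are admissible:*

1. *every $q\le x^{8/15-\varepsilon}$;*
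2. *every $q\le r^{1/15}x^{8/15-\varepsilon}$, where $r\,\|\,q$ and $r\le q^{1/11}$;*
3. *every $q\le x^{7/13-\varepsilon}$ whose prime-power divisors are all at most $x^\varepsilon$;*
4. *all but $O(\varepsilon Q)$ of the moduli $q\le Q=x^{8/15+\varepsilon}$, with an absolute implied constant.*

Part 1 improves Heath-Brown's exponent for general moduli. Parts 2–4 go past Sharma's exponent, since $7/13=0.5384\ldots$. The choice $f(\mathbf n)=\chi(n_1)$ in Theorem 1 improves the twisted exponent 30/59 for every modulus.

**Theorem 3.** *There is $\delta'=\delta'(\varepsilon)>0$ with the following property. Let $\chi$ be a real primitive character of conductor $1<D\le x^{\delta'}$. Then (1) holds for every admissible $q$, and in particular for every $q\le x^{8/15-\varepsilon}$, with*

$$E=L(1,\chi)\log x.$$

*If $L(\beta,\chi)=0$ with $3/4\le\beta<1$, it also holds with $E=(1-\beta)\log x$. The implied constants depend only on $\varepsilon$.*

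In the notation of the table, the second error term is $v/\kappa$. The exponent 8/15 also exceeds the averaged exponent 16/31. I have not computed $\delta'$, whereas the earlier papers give numerical ranges for $D$.

### 1.3 Two limitations

First, for untwisted $d_3$ and prime $q$, Corollary 2 only recovers Sharma's exponent.

Second, a proof that Landau–Siegel zeros do not exist was released in October 2026 [OA]; see also [Gr, Gu]. It implies $L(1,\chi)\gg1/\log D$. Both error terms in Theorem 3 are then $\gg1$, and (1) follows from the Brun–Titchmarsh inequality for all $q\le x^{1-\varepsilon}$. The results in the table lose their content in the same way. Thus Theorem 3 improves on them as a statement proved without [OA], but it gives no new information about the actual primes. Theorem 1 and Corollary 2 are unconditional and unaffected, and they are the main results of this paper.

### 1.4 Method

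Poisson summation leads to sums of Kloosterman sums evaluated at $mu/v$. We view $(u,v)$ as a lattice point, average over sublattices, and apply Cauchy's inequality on the projective line.

This is an elementary counterpart of the amplification method of Fouvry, Kowalski and Michel [FKM1], and it replaces Sharma's delta-symbol argument. Sublattices whose index involves a factor of $q$ give an extra gain; for related gains see [Sh] and [LM]. The use of the factor $s$ follows an idea of Blomer and Milićević [BM]. Degenerate stationary points at prime powers are controlled by averaging over $m$ and over the sublattices.

The proof of Theorem 3 uses the identity $\chi*\log=(1*\chi)*\Lambda$ on sifted integers, as in [FI2, Sa], together with a Selberg sieve adapted to $1*\chi$ (compare [FI3]).

### 1.5 Notation and quoted results

Put $e_c(t)=e(t/c)=e^{2\pi it/c}$. Let $x$ be large and put $Z=x^\eta$, where $\eta>0$ will be chosen small in terms of $\varepsilon$. We write $F\lesssim G$ if $|F|\ll_\eta Z^CG$ with $C$ **absolute**. All size parameters lie between $x^{-O(1)}$ and $x^{O(1)}$, so logarithms and divisor functions are $\lesssim1$.

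Let $(n,c^\infty)$ be the largest divisor of $n$ composed of primes dividing $c$. By Rankin's trick there are $\lesssim1$ such integers up to $x^{O(1)}$. Hence

$$\sum_{0<|n|\le Y}(n,c^\infty)\lesssim Y.\tag{3}$$

Let $S(m,n;c)$ be the Kloosterman sum. Put $K_c(y)=c^{-1/2}S(y,1;c)$ if $(y,c)=1$, and $K_c(y)=0$ otherwise. Then $K_c$ is real, $K_c\lesssim1$, and

$$K_{c_1c_2}(y)=K_{c_1}(y\bar c_2^{\,2})\,K_{c_2}(y\bar c_1^{\,2})\quad\text{if }(c_1,c_2)=1.\tag{4}$$

We quote three further facts.

**(K1)** For an odd prime $p$, $k\ge2$ and $p\nmid y$,
$$K_{p^k}(y)=\epsilon_{p^k}\sum_{\rho\in\mathbb Z_p,\ \rho^2=y}\Big(\frac\rho p\Big)^ke_{p^k}(2\rho),\qquad|\epsilon_{p^k}|=1$$
[IK, (12.39)]. Also $K_{2^k}\ll1$.

**(K2)** If $g\in\mathrm{PGL}_2(\mathbb F_p)$ is not the identity, then $\sum_zK_p(z)K_p(gz)\ll p^{1/2}$, with the pole omitted [DF, Propositions 3.3 and 3.4]; see also [FKM3].

**(K3)** If $(b,s)=1$, then for every integer $k$,
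$$\sum_{v,t\in(\mathbb Z/s)^\times}e_s(t+b\,\overline{vt}+kv)\ll s^{1+o(1)}$$
(Deligne for primes, Smith [Sm] in general).

## 2. Correlations to an arbitrary modulus

Let $\mathbb P_c$ be the set of column vectors $w=(u,v)$ modulo $c$ with $\gcd(u,v,c)=1$, taken up to multiplication by units. We regard a function on $\mathbb P_c$ as a function on $\mathbb Z^2$ that vanishes when $\gcd(u,v,c)>1$. Put $K_c(y;w)=K_c(yu\bar v)$ if $(v,c)=1$, and $K_c(y;w)=0$ otherwise.

For an integer matrix $h=\begin{pmatrix}h_1&h_2\\h_3&h_4\end{pmatrix}$, define

$$\mathfrak D(h)=\begin{cases}4h_2h_3(h_2h_3+3h_1h_4)&\text{if }h_2h_3\ne0,\\ 9(h_2+h_3)^2&\text{if }h_2h_3=0.\end{cases}$$

**Lemma 4.** *Let $(b,c)=1$. Let $\mathcal M$ consist of at most $A$ consecutive terms of a progression whose difference is coprime to $c$. Let*

$$F(w)=\sum_{m\in\mathcal M}\alpha_mK_c(bm;w),\qquad|\alpha_m|\le1,\tag{5}$$

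*and let $F'$ be another such sum with the same $b$ and $\mathcal M$.*

*(a) We have $\sum_{w\in\mathbb P_c}|F(w)|^2\le A(c+A)$.*

*(b) If $(\det h,c)=1$ and $\mathfrak D(h)\ne0$, then*

$$\sum_{w\in\mathbb P_c}F(hw)\overline{F'(w)}\lesssim c^{1/2}A\,(A+c^{1/4})\,(\mathfrak D(h),c^\infty)^{1/2}.$$

*Proof.* We may assume that the coefficients are supported on $(m,c)=1$.

(a) For a unit $z$ we have $F(z,1)=c^{-1/2}\sum_m\alpha_mS(bz,m;c)$. Extend the sum of squares to all $z\bmod c$ and apply Parseval's identity twice. The result is at most
$$c\sum_{y\bmod c}\Big|\sum_{m\equiv y\,(c)}\alpha_m\Big|^2\le A(c+A).$$

(b) Fix $m'$ and put $C(m)=\sum_wK_c(bm;hw)K_c(bm';w)$. By (4), this is a product over $p^k\,\|\,c$ of sums $C_p(m)$ of the same shape modulo $p^k$, with $b$ multiplied by a unit. Write $|\mathfrak D(h)|_p=p^{-2\nu}$. We shall prove that

$$|C_p(m)|\ll p^{k/2}\sum_\iota\omega_\iota\,\mathbf 1_{m\equiv m_\iota\ (p^{i_\iota})},\qquad \omega_\iota\le p^\nu\min(p^{k/4},2p^{i_\iota}).\tag{6}$$

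Here there are $O(k)$ terms, their data do not depend on $m$, and the constants are absolute.

This suffices. A class modulo $\prod p^{i_p}$ contains at most $1+A/\prod p^{i_p}$ elements of $\mathcal M$. Multiplying (6) over $p$ therefore gives
$$\sum_m|C(m)|\lesssim c^{1/2}(c^{1/4}+A)(\mathfrak D(h),c^\infty)^{1/2},$$
and we then sum over $m'$.

Suppose $k=1$. By (K2), $C_p(m)\ll p^{1/2}$ unless $p$ divides both $h_2$ and $h_3$. In that case $\nu\ge1$ and $C_p(m)\ll p$. So (6) holds with one term, $i=0$ and $\omega=p^\nu$.

Now let $k\ge2$. Give $\mathbb Z_p$ measure 1, and let $\mathcal Z$ be the set of $z\in\mathbb Z_p$ for which $z$, $h_1z+h_2$ and $h_3z+h_4$ are units. Then

$$C_p(m)=p^k\int_{\mathcal Z}K_{p^k}(y_1(z))K_{p^k}(y_2(z))\,dz,\qquad y_1=bm'z,\quad y_2=bm\frac{h_1z+h_2}{h_3z+h_4}.$$

Put
$$G(z)=\frac{(h_1z+h_2)(h_3z+h_4)^3}{z},\qquad t=\frac{(\det h)^2m}{m'},\qquad P(z)=z\,(G(z)-t).$$
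Thus $P$ is a polynomial of degree at most 4. Direct calculation gives

$$\frac{(y_1')^2}{y_1}-\frac{(y_2')^2}{y_2}=\frac{bm'\,(G(z)-t)}{(h_1z+h_2)(h_3z+h_4)^3}.\tag{7}$$

*Step 1: stationary phase.* Let $\mathcal E_t=\{z\in\mathcal Z:|G(z)-t|_p\le2p^{-k/2}\}$. We claim that

$$|C_p(m)|\ll p^{k/2}+p^k\operatorname{meas}\mathcal E_t.\tag{8}$$

Put $j=\lfloor k/2\rfloor$, and first let $p$ be odd. By (K1), on each class modulo $p$ the integrand is a sum of at most four unimodular multiples of functions $e_{p^k}(\Psi(z))$. Here $\Psi=2\rho_1-2\rho_2$ with $\rho_i^2=y_i$, and $\Psi$ has Taylor coefficients in $\mathbb Z_p$. The left side of (7) equals $\Psi'\cdot(y_1'/\rho_1+y_2'/\rho_2)$. Hence $|G-t|_p\le|\Psi'|_p$.

On a ball $z_0+p^j\mathbb Z_p$ we have
$$\Psi(z_0+p^jy)\equiv\Psi(z_0)+p^j\Psi'(z_0)y+\tfrac12p^{2j}\Psi''(z_0)y^2\pmod{p^k}.$$
The integral over this ball vanishes unless $p^j\mid\Psi'(z_0)$. When that divisibility holds, there are three cases.

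- If $k$ is even, the ball lies in $\mathcal E_t$.
- If $k$ is odd and $p\mid\Psi''(z_0)$, the integral vanishes unless $p^{j+1}\mid\Psi'(z_0)$. The ball then lies in $\mathcal E_t$.
- If $k$ is odd and $\Psi''(z_0)$ is a unit, the integral is a Gauss sum of modulus $p^{-k/2}$. The factor $y_1'/\rho_1+y_2'/\rho_2\equiv2y_1'/\rho_1$ is a unit. Differentiating (7) shows that $z_0$ is a simple root of $P$ modulo $p$. It is also a root modulo $p^j$, so Hensel's lemma allows at most four such balls.

This proves (8) for odd $p$.

For $p=2$, write $K_{2^k}(y_i)=2^{-k/2}\sum_{\rho_i\text{ odd}}e_{2^k}(\rho_i+y_i\bar\rho_i)$. Shifting $\rho_i$ by multiples of $2^{k-j}$ restricts the sum to $\rho_i^2\equiv y_i\pmod{2^j}$. Integration over a ball $z_0+2^{k-j}\mathbb Z_2$ then forces $y_1'\bar\rho_1+y_2'\bar\rho_2\equiv0\pmod{2^j}$. By (7), only balls inside $\mathcal E_t$ contribute. Since $K_{2^k}\ll1$, we obtain (8) again.

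*Step 2: degenerate points.* On $\mathcal Z$ we have $|G'|_p=|P_2|_p$, where

$$P_2(z)=\frac{z^2G'(z)}{(h_3z+h_4)^2}=3h_1h_3z^2+2h_2h_3z-h_2h_4.$$

For $0\le l<k$, let $\mathcal Z_l$ be the part of $\mathcal Z$ where $|G'|_p=p^{-l}$. Let $\mathcal Z_k$ be the rest. We need two facts.

(i) *We have $\operatorname{meas}(\mathcal E_t\cap\mathcal Z_l)\le8p^{l-k/2}$.* This is trivial if $p^{-l}\le2p^{-k/2}$. Otherwise $|P'|_p=p^{-l}$ on this set. Since $P'/P=\sum_\rho(z-\rho)^{-1}$, each of its points lies within $|P/P'|_p\le2p^{l-k/2}$ of one of the at most four roots of $P$ in $\overline{\mathbb Q}_p$.

(ii) *The set $\mathcal Z_l$ is covered by two sets of diameter at most $p^{\nu-l}$.* If $h_2h_3\ne0$, then $P_2$ has discriminant $\mathfrak D(h)$. The ultrametric inequality gives $|P_2(z)|_p\ge p^{-\nu}\min_\rho|z-\rho|_p$, with $\rho$ running over the roots of $P_2$. This also holds when $h_1=0$ and $P_2$ is linear. If $h_2h_3=0$, then $|P_2|_p\ge p^{-\nu}$ throughout $\mathcal Z$, so $\mathcal Z_l$ is empty unless $l\le\nu$.

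By (i) and (ii),
$$p^{k/2}\operatorname{meas}(\mathcal E_t\cap\mathcal Z_l)\ll\omega_l:=\min(p^l,p^{k/2+\nu-l})\le p^{k/4+\nu/2}.$$

The function $G$ is 1-Lipschitz on $\mathcal Z$. So by (ii), the set $\mathcal E_t\cap\mathcal Z_l$ is empty unless $t$ lies in one of two fixed balls of radius $\max(p^{\nu-l},2p^{-k/2})$. This confines $m$ to two classes modulo some $p^i$, $i\ge0$, with $p^{-i}$ at most that radius. The definition of $\omega_l$ gives $\omega_lp^{-i}\le2p^\nu$. Together with (8), this proves (6). ∎

## 3. Two bounds for sums over a box

Fix a positive integer $D\le Z$. A **weight of size $(U,V)$** is a function

$$W(u,v)=\varpi(u,v)\,\Phi(u/U,v/V)$$

on $\mathbb Z^2$ with the following properties. The function $\varpi$ has period $D$ in each variable and satisfies $|\varpi|\le1$. The function $\Phi$ is smooth and supported in $|\xi|\lesssim1$, and its derivatives of order at most 3 are $\lesssim1$.

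**Lemma 5.** *Let $X_2\lesssim X_1$. Let $W_\iota$ be finitely many weights of size $(X_1,X_2)$, with uniform bounds, and let $G_\iota$ be functions on $\mathbb P_c$. Then*

$$\Big|\sum_\iota\sum_{\substack{\mathbf y\in\mathbb Z^2\\y_2\ne0}}W_\iota(\mathbf y)G_\iota(\mathbf y)\Big|^2\lesssim X_1X_2\Big(1+\frac{X_1X_2}c\Big)\max_{|\beta_\iota|\le1}\sum_{z\in\mathbb P_c}\Big|\sum_\iota\beta_\iota G_\iota(z)\Big|^2.$$

*Proof.* Only $|y_i|\lesssim X_i$ occur, so we may assume $1\lesssim X_2$. Fix $\mathbf y\bmod D$, which makes each $\varpi_\iota$ constant. Apply Fourier inversion to $\Phi_\iota$, using $\widehat\Phi_\iota(\xi)\lesssim(1+|\xi|)^{-3}$. The sum is then $\lesssim\sum_{\mathbf y}|\sum_\iota\beta_\iota G_\iota(\mathbf y)|$ for some $|\beta_\iota|\le1$.

Group the $\mathbf y$ by their class in $\mathbb P_c$ and apply Cauchy's inequality. It remains to count solutions of $y_1y_2'\equiv y_2y_1'\pmod c$ with $y_2y_2'\ne0$.

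Given $y_1$ and $y_2'$, the product $y_2y_1'$ takes $\lesssim1+X_1X_2/c$ values. Each nonzero value has $\lesssim1$ factorizations. This handles $y_1'\ne0$, and by symmetry $y_1\ne0$. There are $\lesssim X_2^2\lesssim X_1X_2$ solutions with $y_1=y_1'=0$. ∎

For the rest of this section let $c>1$ and $1\le A\lesssim c$. Let $F$ be as in (5), with $\mathcal M$ an interval of at most $A$ integers. Note that $F$ vanishes on both coordinate axes. For a weight $W$ of size $(U,V)$, put

$$\mathcal S=\mathcal S(W)=\sum_{w\in\mathbb Z^2}W(w)F(w).$$

**Proposition 6 (shifts).** *If $s\,\|\,c$, then*

$$|\mathcal S|^2\lesssim A\Big(1+\frac{UV}c\Big)\,UV\Big\{\frac{csU}V+A\Big(\frac cs\Big)^{1/2}+c^{3/4}s^{1/4}\Big\}.$$

*Proof.* If $U>V$, use Lemma 5 with a single function, and then Lemma 4(a).

Otherwise put $B=\lfloor V/U\rfloor$ and $n_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}$. Replace $w$ by $n_{Dt}w$ and average over $1\le t\le B$. Each $W\circ n_{Dt}$ is a weight of size $(U,V)$. Lemma 5, with the coordinates exchanged, gives

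$$|\mathcal S|^2\lesssim\frac{UV}{B^2}\Big(1+\frac{UV}c\Big)\Sigma,\qquad\Sigma=\sum_{v\bmod c}\Big|\sum_{t\le B}\beta_tF(1,v+Dt)\Big|^2.$$

Write $c=sc_2$. By (4),
$$F(1,v)=\sum_{y\in(\mathbb Z/s)^\times}K_s(b_1y;(1,v))\,F_y(1,v).$$
Here $b_1$ is a unit, and $F_y$ is a sum (5) to modulus $c_2$ over $m\equiv y\pmod s$. At most $s'=\min(s,A)$ classes $y$ occur, and each contains at most $A'=2A/s'$ values of $m$.

Apply Parseval's identity on $\mathbb Z/s\times\mathbb Z/c_2$. By (K3), the unitary Fourier transform of the factor modulo $s$ is $\lesssim1$. Cauchy's inequality in $y$ therefore gives

$$\begin{aligned}\Sigma&\lesssim s'\sum_y\sum_{k_1\,(s)}\sum_{k_2\,(c_2)}\Big|\sum_t\beta_te\Big(Dt\Big(\frac{k_1}s+\frac{k_2}{c_2}\Big)\Big)\Big|^2|\widehat F_y(k_2)|^2\\&\le ss'\sum_y\sum_{\substack{t,t'\le B\\ s\mid D(t-t')}}\Big|\sum_{w\in\mathbb P_{c_2}}F_y(n_{D(t-t')}w)\overline{F_y(w)}\Big|,\end{aligned}$$

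where $\widehat F_y$ is the unitary Fourier transform of $v\mapsto F_y(1,v)$.

By Lemma 4(a), the terms $t=t'$ contribute at most $Bs(s')^2A'(c_2+A')\lesssim BscA$.

In the other terms $D(t-t')=sl$ with $0<|l|\le DB/s$, and each $l$ occurs at most $B$ times. Also $\mathfrak D(n_{sl})=9s^2l^2$ and $(s,c_2)=1$. By Lemma 4(b) and (3), these terms contribute

$$\lesssim B^2(s')^2c_2^{1/2}A'(A'+c_2^{1/4})\lesssim B^2A\big(Ac_2^{1/2}+sc_2^{3/4}\big).$$

This proves the proposition. ∎

**Proposition 7 (sublattices).** *If $r\,\|\,c$ and $Z\le L\le x$, then*

$$|\mathcal S|^2\lesssim A\Big(1+\frac{UV}c\Big)\,UV\Big\{\frac c{Lr}+\Big(Lr+\frac UV+\frac VU\Big)\Big(\frac cr\Big)^{1/2}(A+c^{1/4})\Big\}.$$

*Proof.* Write $c=rc_2$. If $c_2=1$, the trivial bound $\mathcal S\lesssim AUV$ suffices. So assume $c_2>1$.

The *content* of an integer vector or matrix is the gcd of its entries. We use the following fact.

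($*$) A nonzero vector of content $\kappa$ lies in exactly $\sum_{d\mid(\kappa,n)}d$ sublattices of $\mathbb Z^2$ of index $n$.

Indeed, we may take the vector to be $(\kappa,0)$. The sublattices have bases $(d,0),(t,n/d)$ with $d\mid n$ and $0\le t<d$. Such a lattice contains the vector exactly when $d\mid\kappa$.

*Step 1: passing to sublattices.* Let $\mathcal P$ be the set of primes in $[L,2L]$ not dividing $c$, so that $L\lesssim|\mathcal P|$. Put $W_t(w)=W(tw)$.

Let $\ell\in\mathcal P$. By ($*$) and the relation $F(\ell w)=F(w)$,
$$\sum_{[\mathbb Z^2:\Gamma_0]=\ell}\ \sum_{w\in\Gamma_0}W(w)F(w)=\mathcal S(W)+\ell\,\mathcal S(W_\ell).$$
Iterating gives

$$\mathcal S(W)=\sum_{j\ge0}(-\ell)^j\sum_{[\mathbb Z^2:\Gamma_0]=\ell}\ \sum_{w\in\Gamma_0}W(\ell^jw)F(w).\tag{9}$$

Only $j\ll_\eta1$ contribute, since $F(0)=0$ and $\ell\ge Z$.

Next, (4) and Möbius inversion give
$$F(w)=\sum_{z\in(\mathbb Z/r)^\times}F_z(w)\,\mathbf 1_{u\equiv zv\,(r)}\sum_{d\mid(v,r)}\mu(d),$$
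where, for suitable units $b_1,b_2$,
$$F_z(w)=\sum_m\alpha_mK_r(b_1mz)K_{c_2}(b_2m;w).$$
The conditions $d\mid v$ and $u\equiv zv\pmod r$ say that $w=dw'$ with $u'\equiv zv'\pmod{r/d}$. Moreover $F_z(w)=F_z(w')$, and $w\in\Gamma_0$ if and only if $w'\in\Gamma_0$.

Insert this in (9) and average over $\ell\in\mathcal P$. Combine the at most $d$ values of $z$ in each class modulo $r_1=r/d$. For some $j$ and $d$, and with $T=dL^j$, we obtain

$$\mathcal S\lesssim\frac TL\Big|\sum_{\Gamma\in\mathcal F}\sum_{w\in\Gamma}W(t_\Gamma w)F_\Gamma(w)\Big|.\tag{10}$$

Here $\mathcal F$ is a set of distinct lattices, each of index $\ell r_1$ for some $\ell\in\mathcal P$, and $t_\Gamma=d\ell^j\asymp_\eta T$. The $F_\Gamma$ are sums (5) to modulus $c_2$, with a common $b$ and $\mathcal M$.

*Step 2: reduced bases.* Put $H=Lr_1$ and $X=UV/T^2$. Use the norm $\|w\|^2=(Tu/U)^2+(Tv/V)^2$. For each $\Gamma$, fix a positively oriented reduced basis $g_1,g_2$, and let $g_\Gamma$ be the matrix with these columns. Then

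$$\|g_1\|\le\|g_2\|,\qquad\|g_1\|\|g_2\|\asymp H/X,\qquad\|g_\Gamma\mathbf y\|\asymp|y_1|\|g_1\|+|y_2|\|g_2\|.$$

After a dyadic subdivision of $\mathcal F$, we may assume that $\|g_i\|\asymp1/X_i$ for all $\Gamma$, where $X_1X_2=X/H$ and $X_2\ll X_1$. Substitute $w=g_\Gamma\mathbf y$. Then $\mathbf y\mapsto W(t_\Gamma g_\Gamma\mathbf y)$ is a weight of size $(X_1,X_2)$.

Consider first the terms with $y_2=0$. They vanish unless $y_1$ and both coordinates of $g_1$ are nonzero. There are $O(X/(\kappa X_1)^2)$ such vectors $g_1$ in $\kappa\mathbb Z^2$. By ($*$), $\lesssim LX/X_1^2$ lattices are involved, and each gives $\lesssim AX_1$. Since $X_1\gg(X/H)^{1/2}$, the contribution to (10) is
$$\lesssim TAX/X_1\ll A(UVH)^{1/2}.$$
This is acceptable.

To the terms with $y_2\ne0$ apply Lemma 5 with modulus $c_2$. Note that $X/(Hc_2)\le UV/c$. The square of their contribution to (10) is

$$\lesssim\frac{UV}{L^2H}\Big(1+\frac{UV}c\Big)\Sigma,\qquad\Sigma=\sum_{\Gamma,\Gamma'}\Big|\sum_{w\in\mathbb P_{c_2}}F_\Gamma(hw)\overline{F_{\Gamma'}(w)}\Big|,\tag{11}$$

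where $h=g_\Gamma\operatorname{adj}(g_{\Gamma'})$.

*Step 3: counting the matrices.* Put $B=U/V+V/U$. The bounds on the bases give

$$h_1,h_4\ll H,\qquad h_2\ll HU/V,\qquad h_3\ll HV/U,\qquad\det h=\Delta:=\ell\ell'r_1^2.$$

In particular $(\Delta,c_2)=1$.

Fix $\ell$ and $\ell'$, and let $h$ have content $\kappa$, so that $\kappa^2\mid\Delta$. The lattice $\Gamma$ contains $h\mathbb Z^2$, which contains a vector of content $\kappa$ by the Smith normal form. Also $h$ and $\Gamma$ determine $\Gamma'$. By ($*$), each $h$ therefore arises from $\lesssim\kappa$ pairs $(\Gamma,\Gamma')$.

If $\mathfrak D(h)=0$, then either $h$ is diagonal, or $4h_1h_4=\Delta$ and $4h_2h_3=-3\Delta$. There are $\lesssim1$ such matrices. Their content divides $r_1$ if $\ell\ne\ell'$, and divides $\ell r_1$ if $\ell=\ell'$. Summing over $\ell$ and $\ell'$, we find $\lesssim LH$ such pairs. By Cauchy's inequality and Lemma 4(a), they contribute $\lesssim LHA(c_2+A)$ to $\Sigma$.

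For the remaining matrices we claim that, for fixed $\ell$, $\ell'$ and $\kappa$,

$$\sum_h(\mathfrak D(h),c_2^\infty)^{1/2}\lesssim H(H+B)/\kappa.\tag{12}$$

Write $h=\kappa h'$ and $\Delta'=\Delta/\kappa^2$. Replacing $h$ by $h'$ does not change the summand. There are three cases.

- Suppose $h_2'h_3'=0$. The diagonal entries have $\lesssim1$ possibilities. The nonzero off-diagonal entry $t$ is $\ll HB/\kappa$, and the summand is at most $3(t,c_2^\infty)$. Apply (3).
- Suppose $h_1'h_4'=0$. There are $\lesssim H/\kappa$ matrices. Since $\mathfrak D(h')=4(\Delta')^2$, the summand is at most 2.
- Otherwise put $k=h_2'h_3'\ll H^2/\kappa^2$. Each $k$ gives $\lesssim1$ matrices, and $\mathfrak D(h')=4k(4k+3\Delta')$. The summand is at most $(k,c_2^\infty)+(4k+3\Delta',c_2^\infty)$. Apply (3) to both terms.

This proves (12). Lemma 4(b) now yields
$$\Sigma\lesssim LHA(c_2+A)+L^2H(H+B)\,c_2^{1/2}A(A+c^{1/4}).$$
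Insert this in (11) and use $H\le Lr$. ∎

## 4. Smooth boxes

Let $W_1,W_2,W_3$ be smooth functions supported in $[1/2,2]$, with $W_j^{(i)}\ll_iZ^i$ for all $i\ge0$. Let $N_j\ge1/2$ and $N=N_1N_2N_3\le2x$. Let $|f|\le1$ have period $D\le Z$ in each variable, and put

$$T_q(a)=\sum_{n_1n_2n_3\equiv a\ (q)}f(\mathbf n)\prod_{j=1}^3W_j(n_j/N_j).$$

**Proposition 8.** *Let $\eta$ be sufficiently small in terms of $\varepsilon$. If $q$ is admissible, $(aa',q)=1$ and $a\equiv a'\pmod{(q,D)}$, then*
$$T_q(a)-T_q(a')\ll xZ^{-5}/q.$$

*Proof.* If $N\le xZ^{-6}$, the divisor bound suffices. So assume $N>xZ^{-6}$. By symmetry, assume $N_1\ge N_2\ge N_3$.

*Step 1: the periodic function.* Write $D=D_1D_2$ with $D_1=(D,q^\infty)$, and put $Q=\operatorname{lcm}(q,D_1)\le Zq$. The lifts of $a$ modulo $Q$ are reduced classes. They correspond bijectively to the classes modulo $D_1$ that are congruent to $a$ modulo $(q,D)$.

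Pair the lifts of $a$ and $a'$ accordingly. At the cost of a factor $Z$, it suffices to bound $T_Q(a)-T_Q(a')$ when $a\equiv a'\pmod{D_1}$.

At a further cost $D^3$, we may take $f$ to be the indicator of $n_j\equiv b_j\pmod D$ for $j=1,2,3$. We may assume $b_1b_2b_3\equiv a\pmod{D_1}$, since otherwise both sums vanish.

*Step 2: Poisson summation.* Given $n_1$ and $n_3$, the conditions on $n_2$ are $n_2\equiv a\overline{n_1n_3}\pmod Q$ and $n_2\equiv b_2\pmod{D_2}$. Hence

$$T_Q(a)=\frac{N_2}{QD_2}\sum_{u\in\mathbb Z}\widehat W_2\Big(\frac{uN_2}{QD_2}\Big)e_{D_2}(ub_2\bar Q)\sum_{n_1,n_3}W_1\Big(\frac{n_1}{N_1}\Big)W_3\Big(\frac{n_3}{N_3}\Big)e_Q(au\overline{D_2n_1n_3}).$$

Here $n_1$ and $n_3$ are coprime to $Q$ and lie in their prescribed classes modulo $D$.

Put $d=(u,Q)$, $u=du'$ and $c_1=Q/d$. Then $y=au'\overline{D_2n_3}$ is a unit modulo $c_1$.

Relax the condition $(n_1,Q)=1$ to $(n_1,c_1)=1$ by Möbius inversion. This writes $n_1=k_1n$ with $k_1\mid d$, $(k_1,c_1)=1$ and $k_1\le2N_1$. Detect the class of $n_1$ modulo $D$ by additive characters. The sum over $n$ then has the form

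$$\sum_{(n,c_1)=1}W_1\Big(\frac{k_1n}{N_1}\Big)e_D(ln)e_{c_1}(y\overline{k_1n})=\frac{N_1}{k_1c_1}\sum_{m_1\in\mathbb Z}\widehat W_1\Big(\frac{N_1}{k_1}\Big(\frac{m_1}{c_1}-\frac lD\Big)\Big)S(m_1,y\bar k_1;c_1).$$

Put $d'=(m_1,c_1)$, $m_1=d'm$ and $c=c_1/d'$. If a prime $p$ divides $(c,d')$, the Kloosterman sum vanishes, as one sees by shifting its variable by multiples of $c_1/p$. Otherwise the Chinese remainder theorem gives

$$S(m_1,y\bar k_1;c_1)=\mu(d')\,c^{1/2}K_c(my\overline{k_1d'}).$$

The terms with $c\mid D$ depend only on $a\bmod D_1$, so they cancel in $T_Q(a)-T_Q(a')$. In the other terms $c>1$, and $|m/c-l/D|\ge1/(cD)$ because $(m,c)=1$.

We have $\widehat W_j(\xi)\ll_i(1+|\xi|/Z)^{-i}$ for every $i$. With total error $O(x^{-10})$, truncate both transforms to $|\xi|\le Z^2$, using a smooth cutoff for $\widehat W_2$. No value of $m$ survives unless $ck_1/N_1\ge Z^{-3}$. So $m$ runs over an interval of at most $A'$ integers, where

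$$1\le A'\lesssim ck_1/N_1\le2c.$$

Finally, relax the coprimality conditions on $u'$ and $n_3$ to coprimality with $c$. This extracts Möbius variables $k_2\mid u'$ and $k_3\mid n_3$, which divide $Q$ and are coprime to $c$. Put

$$A=q/N_1,\qquad U=q/N_2,\qquad V=N_3.$$

Up to a negligible error, $T_Q(a)-T_Q(a')$ is now a sum of $\lesssim1$ terms, each of size

$$\lesssim\frac{N_1N_2}{q\,k_1d'c^{1/2}}\,|\mathcal S|.\tag{13}$$

Here $\mathcal S$ is a sum as in Section 3, with modulus $c$, length $A'$, and a weight of size $(U',V')=(U/(dk_2),\,V/k_3)$.

*Step 3: applying Section 3.* We have $Q=cdd'$, $k_1\le d$ and $UV\le q$. Hence $A'\lesssim A$ and $1+U'V'/c\le2d'$. In particular we may assume $1\lesssim A$. Moreover,

$$\Big(\frac{N_1N_2}{qk_1d'c^{1/2}}\Big)^2A'\Big(1+\frac{U'V'}c\Big)\lesssim\frac{N_1N_2^2}{q^2}=\frac N{qUV}.\tag{14}$$

Let $r$ and $s$ be as in (2). The divisor $r_c=(c,r^\infty)$ satisfies $r_c\,\|\,c$, $r_c\lesssim r$ and $c/r_c\lesssim q/r$. The same holds for $s_c=(c,s^\infty)$ with $s$ in place of $r$.

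Apply Proposition 7 with $r_c$, and Proposition 6 with either $1$ or $s_c$. In both propositions, the factor $UV\{\cdots\}$ is nondecreasing in $A$, $U$, $V$, the chosen divisor and its cofactor. By (13) and (14),

$$|T_q(a)-T_q(a')|^2\lesssim N\min\{\Theta_0,\Theta(1),\Theta(s)\}+x^{-10},\tag{15}$$

where

$$\Theta_0=\frac1{Lr}+\frac{(Lr+U/V+V/U)(A+q^{1/4})}{(qr)^{1/2}},\qquad\Theta(s)=\frac{sU}V+\frac A{(qs)^{1/2}}+\Big(\frac sq\Big)^{1/4}.$$

*Step 4: choosing the bound.* Put

$$Y=q^2/N,\qquad Y_0=(qr)^{1/8},\qquad\vartheta=x^{-\varepsilon/8}.$$

Then $U/V=Y/A$. By (2), $Y\lesssim\vartheta Y_0$ and $r\le Y_0\le q^{1/7}$. We show that $Y$ times the minimum in (15) is $\lesssim\vartheta$.

If $A\le\vartheta Y_0^2$, take $L=ZY_0/r$. Since $(qr)^{1/2}=Y_0^4$ and $A+q^{1/4}\le2Y_0^2$,
$$Y\Theta_0\lesssim\frac Y{Y_0}+\frac{YY_0+Y^2/A+A}{Y_0^2}\lesssim\vartheta.$$

If $\vartheta Y_0^2<A\le q^{1/2}/Y_0$, then
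$$Y\Theta(1)=\frac{Y^2}A+\frac{YA}{q^{1/2}}+\frac Y{q^{1/4}}\lesssim\vartheta.$$

If $A>q^{1/2}/Y_0$, use $N_1\ge N^{1/3}$, which gives $A\le(qY)^{1/3}\lesssim(qY_0)^{1/3}$. By (2),
$$Y\Theta(s)\lesssim\vartheta\Big\{\Big(\frac{r^3s^8}q\Big)^{1/8}+\Big(\frac r{s^3}\Big)^{1/6}+\Big(\frac{rs^2}q\Big)^{1/8}\Big\}\le3\vartheta.$$

In every case $T_q(a)-T_q(a')\lesssim x^{1-\varepsilon/16}/q$. The power of $Z$ hidden in $\lesssim$ is absolute. Taking $\eta$ to be a small enough multiple of $\varepsilon$ completes the proof. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Average Proposition 8 over the $\varphi(q)/\varphi(q_0)$ reduced classes $a'\equiv a\pmod{q_0}$. This proves the formula for a smooth box, with error $O(xZ^{-5}/q)$.

Choose a smooth $\omega\ge0$ supported in $[-1,1]$ with $\sum_{i\in\mathbb Z}\omega(t-i)=1$. Insert the partition of unity formed by the weights $\prod_j\omega(Z\log n_j-i_j)$. Only $O(Z^3\log^3x)$ of these boxes meet $\mathcal R$. Apply the smooth formula to each box whose integer points all lie in $\mathcal R$.

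In the other boxes, bound $|f|\mathbf 1_{\mathcal R}$ by 1 and apply the smooth formula with $f=1$. We may take the endpoints defining $\mathcal R$ to lie in $\mathbb Z+\frac12$. On each of these boxes, one of the seven products $k$ satisfies $|\log(k/t)|\le6/Z$ for some endpoint $t$. There are $O(t/Z)$ such integers $k$. So these boxes together contain at most $x^{1+o(1)}/Z$ integer triples.

The total error is therefore $\ll Dx^{1+o(1)}/(Zq)$. The theorem follows with $\delta=\eta/3$. ∎

*Proof of Corollary 2.* Take $f=1$. We only need to check (2).

For part 1 take $r=s=1$, and for part 2 take $s=r$. In parts 3 and 4 we may assume $q>x^{1/2}$, by part 1.

For part 3, multiply together the exact prime-power divisors of $q$ one at a time. This produces $r\,\|\,q$ and $s\,\|\,q$ with
$$q^{1/7}x^{-\varepsilon}<r\le q^{1/7},\qquad q^{1/14}x^{-\varepsilon}<s\le q^{1/14}.$$
Then $r^7\le q$ and $r^3s^8\le q$. We have $r\le s^3$ because $x^{42\varepsilon}\le q$. Finally, $q^{15}/r\le q^{104/7}x^\varepsilon\le x^{8-\varepsilon}$.

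For part 4, the upper-bound sieve shows that all but $O(\varepsilon Q+Qx^{-16\varepsilon})$ of the integers $q\le Q$ have a prime $p\,\|\,q$ with $x^{16\varepsilon}\le p\le x^{1/22}$. Take $r=s=p$. ∎

## 6. Proof of Theorem 3

We may assume $\delta\le1/100$. Put $R=x^{\delta/20}$ and $\delta'=\delta/200$, so that $D\le R^{1/10}$. Write

$$\lambda=1*\chi\ge0,\qquad\lambda'=\chi*\log=\lambda*\Lambda,\qquad L_\chi=L(1,\chi).$$

We use the classical bound $L_\chi\gg D^{-1/2}$. The hyperbola method gives, for $y>0$,

$$\sum_{n\le y}\lambda(n)=L_\chi y+O(D\sqrt y).\tag{16}$$

For squarefree $k$ we have

$$\mathbf 1_{k\mid n_1n_2}=\sum_{\operatorname{lcm}(k_1,k_2)=k}\mu((k_1,k_2))\,\mathbf 1_{k_1\mid n_1}\mathbf 1_{k_2\mid n_2}.\tag{17}$$

Let $g$ be multiplicative with $g(p)=1-(1-1/p)(1-\chi(p)/p)$. Then (16) and (17) give

$$\sum_{n\le y,\ k\mid n}\lambda(n)=g(k)L_\chi y+O(d_3(k)D\sqrt y).\tag{18}$$

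### 6.1 The sieve weight

Call an integer *smooth* if all its prime factors are at most $x$. Put
$$\Pi=\sum_{n\text{ smooth}}\frac{\lambda(n)}n\ll\log^2x.$$
Let $\mathsf n$ be a random smooth integer that takes the value $n$ with probability $\lambda(n)/(n\Pi)$. The events $p\mid\mathsf n$, for $p\le x$, are independent and have probabilities $g(p)$.

Put $h(p)=g(p)/(1-g(p))$. Let $\xi_p(n)=h(p)$ if $p\nmid n$, and $\xi_p(n)=-1$ if $p\mid n$. Extend $h(k)$ and $\xi_k$ multiplicatively to squarefree $k$. Then $\mathbb E\,\xi_k(\mathsf n)\xi_{k'}(\mathsf n)=h(k)\mathbf 1_{k=k'}$ for $k,k'\le x$. Define

$$J=\sum_{k\le R}\mu^2(k)h(k),\qquad\theta(n)=\Big(\frac1J\sum_{k\le R}\mu^2(k)\xi_k(n)\Big)^2,\qquad\mathcal L=\frac{L_\chi\log x}J.$$

We shall prove (1) with $E=\mathcal L$.

Since $h(k)$ is the sum of $\lambda(n)/n$ over the $n$ with radical $k$,
$$1\le\sum_{n\le R}\lambda(n)/n\le J\le\Pi.$$
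In particular $\mathcal L\gg R^{-1/10}$.

The following properties are immediate from the definitions.

- We have $\theta(1)=1$, and $\theta(n)$ depends only on which primes $p\le R$ divide $n$.
- We have $0\le\theta(n)\le\tau(n)^2$, where $\tau$ is the divisor function.
- We have $\theta(n)=\sum_{k\mid n}\theta_k$, with $\theta_k$ supported on squarefree $k\le R^2$ and $\sum|\theta_k|\ll R^3$.

Orthogonality gives $\mathbb E\,\theta(\mathsf n)=1/J$. It also gives $\mathbb E\,\theta(p\mathsf n)\le1/J$ for each prime $p$, because
$$\sum_{k\le R}\mu^2(k)\xi_k(pn)=\sum_{R/p<k\le R,\ p\nmid k}\mu^2(k)\xi_k(n).$$
Hence, if $m$ is 1 or a prime power and $y\ge x^{1/10}$, then (18) gives

$$\sum_{d\le y}\lambda(d)\theta(dm)=L_\chi y\,\mathbb E\,\theta(m\mathsf n)+O(R^4\sqrt y)\ll\frac{L_\chi y}J.\tag{19}$$

We also need the bound

$$\sum_{1<d\le x}\frac{\lambda(d)\theta(d)}d\ll\mathcal L.\tag{20}$$

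Let $M(y)$ be the sum of $\lambda(n)/n$ over smooth $n>y$. The left side of (20) is at most $\Pi/J-1\le M(R)/J$. By (16),
$$M(R)-M(x^{12})\ll L_\chi\log x.$$

To bound $M(x^{12})$, use the identity $\lambda(n)\log n=\sum_{km=n}\Lambda(k)(1+\chi(k))\lambda(m)$. Separating $k\le x^2$ from smooth $k>x^2$ gives
$$12\log x\cdot M(x^{12})\le(4\log x+O(1))\,M(x^{10})+O(\Pi/x).$$
Since $M(x^{10})=M(x^{12})+O(L_\chi\log x)$, it follows that $M(x^{12})\ll L_\chi\log x$. This proves (20).

### 6.2 The input from Theorem 1

Put
$$\Xi(n)=\frac{\mathbf 1_{(n,q)=1}}{\varphi(q)}\big(1+\mathbf 1_{D\mid q}\,\chi(an)\big),$$
so that $0\le\Xi\le2/\varphi(q)$. Let $\lambda^*$ be $\lambda$ or $\lambda'$. Let $k,k'\le R^2$ be squarefree, and let $I\subseteq[1,x^{9/10}]$ be an interval. We claim that

$$\sum_{m\in I,\ k'\mid m}\ \sum_{d\le x/m,\ k\mid d}\lambda^*(d)\big(\mathbf 1_{dm\equiv a\,(q)}-\Xi(dm)\big)\ll\frac x{qR^{10}}.\tag{21}$$

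We may assume $(kk',q)=1$, since otherwise every term vanishes. Apply Theorem 1 with
$$f(\mathbf n)=\chi(n_1)\mathbf 1_{k\mid n_1n_2}\mathbf 1_{k'\mid n_3},$$
which has period $Dkk'\le x^\delta$. For $\lambda'$, also use partial summation in $n_2$. With error $O(x^{1-\delta}(\log x)/q)$, this replaces $\mathbf 1_{dm\equiv a\,(q)}$ by

$$\frac{\mathbf 1_{(dm,q)=1}}{\varphi(q)}\sum_{\chi'\bmod(q,D)}\overline{\chi'}(a)\chi'(dm).$$

The principal character, together with $\chi'=\chi$ when $D\mid q$, gives $\Xi(dm)$.

For every other $\chi'$, both $\chi'$ and $\chi\chi'$ are nonprincipal, because $\chi$ is primitive. Their partial sums over integers coprime to $q$ are $O(D\tau(q))$. By (17) and the hyperbola method, the sum over $d$ is then $\ll Dx^{o(1)}\sqrt{x/m}$. These characters contribute $\ll D^2x^{19/20+o(1)}/q$ in total. This proves (21).

### 6.3 The remainder

The identity $\lambda'=\lambda*\Lambda$ gives $\theta\lambda'=\theta\Lambda+\mathcal E$, where
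$$\mathcal E(n)=\theta(n)\sum_{dm=n,\ d>1}\lambda(d)\Lambda(m)\ge0.$$
We claim that for every admissible $q$, including $q=1$,

$$\sum_{n\le x,\ n\equiv a\,(q)}\mathcal E(n)\ll\frac{\mathcal Lx}{\varphi(q)}.\tag{22}$$

We distinguish four ranges of the prime power $m$. Whenever we use (21), its errors are summed with total weight $O(R^5)$, so they are acceptable.

*Primes $m>x^{9/10}$.* Here $\theta(dm)=\theta(d)$ and $d<x^{1/10}$. Since $q\le x^{7/13}$, the Brun–Titchmarsh inequality bounds the sum over $m$ by $O(x/(d\varphi(q)))$. Now apply (20).

*Primes $R<m\le x^{9/10}$.* Again $\theta(dm)=\theta(d)$. Let
$$\theta^+(m)=\Big(\sum_{l\mid m,\ l\le R^{1/4}}\rho_l\Big)^2$$
be the classical Selberg majorant, with $\rho_1=1$ and $|\rho_l|\le\mu^2(l)$. It satisfies $\sum_{m\le y}\theta^+(m)\ll y/\log R$ for $y\ge R$. Bound $\Lambda(m)$ by $\theta^+(m)\log x$ and extend the sum to all integers $m$ in this range. By (21) and (19), the main term is
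$$\ll\frac{\log x}{\varphi(q)}\cdot\frac{L_\chi x}J\sum_{R<m\le x}\frac{\theta^+(m)}m\ll\frac{\mathcal Lx}{\varphi(q)}.$$

*Prime powers $m\le R$.* Use (21) with $I=\{m\}$, and then (19). The main term is
$$\ll\frac{L_\chi x}{J\varphi(q)}\sum_{m\le R}\frac{\Lambda(m)}m\ll\frac{\mathcal Lx}{\varphi(q)}.$$

*Proper prime powers $m>R$.* Here $n=t^2k$ for some $t>R^{1/3}$, and each $n$ has weight at most $x^{o(1)}$. For $t\le x^{1/3}$, count $k$ in its progression. For $t>x^{1/3}$, fix $k\le x^{1/3}$ and use the fact that $t^2\equiv a\bar k\pmod q$ has at most $x^{o(1)}$ solutions modulo $q$. The total is
$$\ll x^{o(1)}\Big(\frac x{qR^{1/3}}+x^{1/3}+\frac{x^{2/3}}q\Big)\ll\frac{\mathcal Lx}q.$$

This proves (22).

### 6.4 Conclusion

Apply (21) with $\lambda^*=\lambda'$, $I=\{1\}$ and $k'=1$, and sum against $\theta_k$. Remove $\mathcal E$ by using (22) for the moduli $q$ and 1.

The functions $\theta\Lambda$ and $\Lambda$ differ only at powers of primes $p\le R$, and these contribute $O(Rx^{o(1)})$. Thus

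$$\psi(x;q,a)=\sum_{n\le x}\Lambda(n)\Xi(n)+O\Big(\frac{\mathcal Lx}{\varphi(q)}\Big).$$

By (19),
$$0\le\sum_{n\le x}\Lambda(n)(1+\chi(n))\le\log x\sum_{d\le x}\lambda(d)\theta(d)+O(\sqrt x)\ll\mathcal Lx.$$
So $\sum_{n\le x}\Lambda(n)\chi(n)=-\psi(x)+O(\mathcal Lx)$. The condition $(n,q)=1$ changes these sums by $O(\log^2x)$, and $\psi(x)\asymp x$. This proves (1) with $E=\mathcal L\le L_\chi\log x$.

Finally, suppose $L(\beta,\chi)=0$ with $3/4\le\beta<1$. Apply partial summation to (16). The constant term is $\zeta(\beta)L(\beta,\chi)=0$, so

$$J\ge R^{\beta-1}\sum_{n\le R}\frac{\lambda(n)}{n^\beta}=\frac{L_\chi}{1-\beta}+O(DR^{-1/2}).$$

Since $J\ge1$, we get $L_\chi/J\ll1-\beta$. Hence $\mathcal L\ll(1-\beta)\log x$. ∎

## References

[BM] V. Blomer and D. Milićević, *The second moment of twisted modular L-functions*, Geom. Funct. Anal. 25 (2015), 453–516.

[DF] R. Dąbrowski and B. Fisher, *A stationary phase formula for exponential sums over $\mathbb Z/p^m\mathbb Z$ and applications to GL(3)-Kloosterman sums*, Acta Arith. 80 (1997), 1–48.

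[FI1] J. Friedlander and H. Iwaniec, *Incomplete Kloosterman sums and a divisor problem*, Ann. of Math. 121 (1985), 319–350.

[FI2] J. Friedlander and H. Iwaniec, *Exceptional characters and prime numbers in arithmetic progressions*, Int. Math. Res. Not. 2003, no. 37, 2033–2050.

[FI3] J. Friedlander and H. Iwaniec, *Opera de Cribro*, AMS Colloq. Publ. 57, 2010.

[FKM1] É. Fouvry, E. Kowalski and Ph. Michel, *Algebraic twists of modular forms and Hecke orbits*, Geom. Funct. Anal. 25 (2015); arXiv:1207.0617.

[FKM2] É. Fouvry, E. Kowalski and Ph. Michel, *On the exponent of distribution of the ternary divisor function*, Mathematika 61 (2015), 121–144.

[FKM3] É. Fouvry, E. Kowalski and Ph. Michel, *A study in sums of products*, Philos. Trans. Roy. Soc. A 373 (2015); arXiv:1405.2293.

[Gr] A. Granville, *Consequences of "No Siegel zeros"*, arXiv:2611.40179.

[Gu] V. Z. Guo, *An explicit elementary proof of no Landau–Siegel zeros*, arXiv:2610.30476.

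[HB] D. R. Heath-Brown, *The divisor function $d_3(n)$ in arithmetic progressions*, Acta Arith. 47 (1986), 29–56.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloq. Publ. 53, 2004.

[LM] Y. Lin and Ph. Michel, *On algebraic twists with composite moduli*, arXiv:2304.08149.

[OA] OpenAI, *Uniform exclusion of Landau–Siegel zeros*, preprint, 1 October 2026, github.com/openai/math.

[Sa] S. Sachpazis, *Primes in arithmetic progressions under the presence of Landau–Siegel zeroes*, preprint; statement as quoted in [W3, Theorem 2.2].

[Sh] P. Sharma, *Bilinear sums with GL(2) coefficients and the exponent of distribution of $d_3$*, arXiv:2303.06087.

[Sm] R. A. Smith, *On n-dimensional Kloosterman sums*, J. Number Theory 11 (1979), 324–343.

[W1] T. Wright, *Prime distribution and Siegel zeroes*, arXiv:2311.12470.

[W2] T. Wright, *Primes in arithmetic progressions to large moduli and Siegel zeroes*, arXiv:2507.10780.

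[W3] T. Wright, *Primes in arithmetic progressions and Siegel zeroes*, arXiv:2609.35950.

[Xi] P. Xi, *Ternary divisor functions in arithmetic progressions to smooth moduli*, Mathematika 64 (2018).
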